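\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-15mm \advance\textwidth30mm

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{minortheo}{Excluded Minor Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\kk{{\Bbbk}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\sloppy

\title[Projective Normality of Torus Orbit Closures]{Projective Normality of Normal Torus Orbit Closures\\ in Classical Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group of classical type with a maximal torus $T$. We prove that if the closure of a $T$-orbit in a flag variety $G/P$ is normal, then every ample line bundle on it defines a projectively normal embedding. For $SL(n)$, the projective normality of orbit closures goes back to White and Howard. For spinor varieties, and more generally for even delta-matroids, we show that normality and projective normality are equivalent and are characterized by one excluded minor. The proof is combinatorial and studies the holes in a sum of two jump systems.
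\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $\kk$ of characteristic zero, with a maximal torus $T$ and a parabolic subgroup $P\supset T$. Let $X$ be the closure of a $T$-orbit in $G/P$. One can ask whether $X$ is normal, and hence a toric variety. One can also ask whether $X$ is \emph{projectively normal} in a given embedding, that is, whether the affine cone over it is normal.

Both questions are combinatorial. A finite set $R$ of characters is \emph{saturated} if $\ZZ_+(R)=\ZZ(R)\cap\QQ_+(R)$. The closure of the orbit of a vector in a torus module is normal exactly when the weights of this vector form a saturated set~\cite{KKMS}. Normality of $X$ is a local condition, which involves one set of roots for each fixed point. Projective normality involves a set of weights which may be exponentially large. For general toric varieties the first property does not imply the second, even for a complete linear system in dimension three~\cite{BDGM}.

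Generic orbits in $G/P$ were treated by Klyachko~\cite{Kl} and Dabrowski~\cite{Da}. For $G=SL(n)$ all orbits are understood. White~\cite{Wh} proved that the bases of a matroid form a saturated set, so every orbit closure in a Grassmannian is projectively normal. Howard~\cite{Ho} extended this to all flag varieties of $SL(n)$. He points out that his proof rests on the unimodularity of the root system, which fails in the other classical types.

Outside type $A$ there are non-normal orbit closures, see Carrell and Kurth~\cite{CK}. The simple modules of simple groups in which all $T$-orbit closures are normal were determined by Morand~\cite{Mo} in the adjoint case, and by Kuyumzhiyan and Bogdanov~\cite{Ku1,Ku2,BK} in general. The lists are short, so in large rank one needs results on individual orbits.

For maximal orthogonal Grassmannians the role of matroids is played by delta-matroids. Their polytopes need not be normal or even very ample, see Eur, Larson and Spink~\cite{ELS} and Morales~\cite{Mor}. Vall\'ee~\cite{Va} proved a version of the integer decomposition property for them in which powers of $2$ are allowed. The local question in a spinor variety reduces to the odd cycle condition for graphs, due to Ohsugi and Hibi~\cite{OH} and to Simis, Vasconcelos and Villarreal~\cite{SVV}.

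\bigskip

We show that for classical groups the local condition implies the global one, without any genericity assumption on the orbit.

\begin{maintheo}
Suppose that every simple factor of $G$ has type $A$, $B$, $C$ or $D$. Let $X\subseteq G/P$ be a $T$-orbit closure which is a normal variety.
\begin{enumerate}
\item For any two ample line bundles $L_1$, $L_2$ on $X$, the multiplication map
$$
H^0(X,L_1)\otimes H^0(X,L_2)\longrightarrow H^0(X,L_1\otimes L_2)
$$
is surjective. In particular, every ample line bundle on $X$ is very ample and defines a projectively normal embedding.
\item For an embedding $G/P\subseteq\PP(V)$, the subvariety $X\subseteq \PP(V)$ is projectively normal if and only if it is linearly normal.
\end{enumerate}
\end{maintheo}

For spinor varieties we obtain an explicit answer. The support of a pure spinor is an even delta-matroid $D\subseteq\{0,1\}^n$; the definition is recalled in Section~1. Call $D$ \emph{connected} if it is not a Cartesian product with respect to a splitting of the coordinates into two nonempty sets. Every $D$ is a product of connected ones. A \emph{minor} of $D$ is obtained by fixing the values of some coordinates. We consider minors up to permutations of coordinates and substitutions $x_i\mapsto 1-x_i$. Put
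$$
\Theta=\{000,\ 110,\ 101,\ 011\}.
$$

\begin{minortheo}
For a connected even delta-matroid $D$, realizable or not, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the set $\{(1,F)\mid F\in D\}\subset\ZZ^{n+1}$ is saturated;
\item[(b)] for every $F\in D$ the set $D-F\subset\ZZ^n$ is saturated;
\item[(c)] $\Theta\times\Theta$ is not a minor of $D$.
\end{enumerate}
\end{minortheo}

\begin{introcor}
A $T$-orbit closure in the spinor variety of $Spin(2n)$ is projectively normal in the spinor embedding if and only if it is normal. All orbit closures have this property if and only if $n\leqslant 6$.
\end{introcor}

Section~1 translates the Main Theorem into a statement on lattice polytopes, Theorem~\ref{t.poly}, and collects the exchange properties we need. Section~2 proves this statement. By induction, a lattice point of $A+B$ which is not a sum of lattice points of $A$ and $B$ must be interior. We show that such a point produces a parity obstruction on a partition of the coordinates. A lemma on pairs of disjoint delta-matroids then rules this obstruction out. Section~3 treats the excluded minor and shows that linear normality cannot be dropped from part~(2). Exceptional groups are not treated in this paper.

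The arguments with nearest points follow the approach of Lov\'asz~\cite{Lo} to jump systems. The idea of a blossom is due to Edmonds~\cite{Ed}; it was used for even delta-matroids by Kazda, Kolmogorov and Rol\'{\i}nek~\cite{KKR}.

Theorem~\ref{t.poly} does not require the polytopes to come from orbits. For instance, it answers Oda's question~\cite{Oda} on the normality of smooth polytopes affirmatively for all smooth lattice polytopes in $\RR^n$ with edges parallel to the vectors $e_i$ and $e_i\pm e_j$. Polytopes whose facet normals are roots form a different class, which was studied by Payne~\cite{Pa}.

\section{Algebraic background and notation}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and $(\cdot\,,\cdot)$ the standard inner product. Distances are measured in the norm $|v|=\sum|v_i|$. A \emph{step} is a vector $\pm e_i$. A step $s$ is \emph{conformal} to $v$ if $(s,v)>0$. An integer vector $v$ is \emph{short} if $|v|\leqslant2$. It is \emph{even} or \emph{odd} according to the parity of the sum of its coordinates, and $\EE$ denotes the lattice of even vectors. For a point $y$ of a polyhedron $\Delta$, let $K_y(\Delta)=\RR_+(\Delta-y)$ be the tangent cone.

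\begin{definition}
Let $M\subseteq\ZZ^n$ be a sublattice. A polytope $A$ with vertices in $M$ is \emph{root-generated} if, for every vertex $v$, the semigroup $K_v(A)\cap M$ is generated by short vectors.
\end{definition}

Faces of a root-generated polytope are root-generated. Moreover, $K_y(A)\cap M$ is generated by short vectors for every $y\in A$. To see this, take a vertex $v$ of the smallest face containing $y$, and adjoin to the generators at $v$ the negatives of those which are parallel to this face.

\begin{theorem}\label{t.poly}
If $A$ and $B$ are root-generated polytopes with the same normal fan, then
$$
(A\cap M)+(B\cap M)=(A+B)\cap M.
$$
\end{theorem}

\begin{proof}[Deduction of the Main Theorem]
Embed the root lattice of $G$ in some $\ZZ^n$ in the usual way, so that all roots are short vectors. Every $T$-fixed point of $X$ is the origin of a $T$-stable open subset of $G/P$ which is isomorphic to a $T$-module whose weights are roots. The intersection of $X$ with this subset is $\operatorname{Spec}\kk[\ZZ_+(R)]$. Here $R$ consists of the weights of the coordinate functions which do not vanish on the open orbit of $X$.

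Since $X$ is normal, it is a toric variety with character lattice $M=\ZZ(R)$, and these intersections are its maximal affine charts. An ample line bundle on $X$ corresponds to a polytope with vertices in $M$ whose normal fan is the fan of $X$. The lattice points of this polytope index a basis of sections~\cite{Ful}. Its vertex semigroups are the semigroups $\ZZ_+(R)$, so it is root-generated. Thus Theorem~\ref{t.poly} gives~(1).

By (1), the normal ring $\bigoplus_{k\geqslant 0} H^0(X,\mathcal O(k))$ is generated in degree one. It is the normalization of the homogeneous coordinate ring of $X$. The two rings coincide exactly when they coincide in degree one, which is~(2).
\end{proof}

\begin{lemma}\label{l.prod}
If every edge of a polytope in $V_1\oplus V_2$ is parallel to $V_1$ or to $V_2$, then the polytope is the product of its two projections.
\end{lemma}

\begin{proof}
The tangent cone at each vertex is a product. So a vertex maximizing a linear function $(w_1,w_2)$ also maximizes $(w_1,0)$ and $(0,w_2)$. Hence the polytope and the product have the same support function.
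\end{proof}

We identify subsets of a finite set with vectors over $\FF_2$. In this setting $+$ denotes the symmetric difference, and we write $a$ for $\{a\}$.

\begin{definition}
An \emph{even delta-matroid} is a nonempty family $D$ of subsets such that for $F,H\in D$ and $a\in F+H$ there is $b\in F+H$, $b\ne a$, with $F+a+b\in D$.

A \emph{jump system} is a nonempty set $J\subseteq\EE$ such that for $p,q\in J$ and every step $s$ conformal to $q-p$ there is a step $t$ conformal to $q-p-s$ with $p+s+t\in J$.
\end{definition}

These are the constant-parity jump systems of Bouchet and Cunningham~\cite{BC}. We speak of an \emph{exchange} from $F$ towards $H$ at $a$, or from $p$ towards $q$ at $s$, and we call $b$ or $t$ the \emph{partner}. An exchange reduces the distance by $2$. In particular, all members of $D$ have cardinalities of the same parity.

\begin{theorem}[Strong exchange, Wenzel~\cite{We}]\label{t.strong}
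In an even delta-matroid, the partner $b$ can be chosen so that both $F+a+b$ and $H+a+b$ belong to $D$.
\end{theorem}

Let $\Pi$ be a partition of $\{1,\dots,n\}$ into blocks. We say that the step $\pm e_i$ lies in the block containing $i$. The \emph{parity map} $\pi\colon\ZZ^n\to\FF_2^{\Pi}$ records the parity of the sum of coordinates in each block. The next lemma is standard, cf.~\cite{BC,KKR}.

\begin{lemma}\label{l.oper}
If $J$ and $J'$ are jump systems, then $J+J'$ is a jump system and $\pi(J)$ is an even delta-matroid.
\end{lemma}

\begin{proof}
Let $r\in J+J'$, $q\in J$, $q'\in J'$, and let $s$ be conformal to $q+q'-r$. Consider the pairs $(p,p')\in J\times J'$ such that $p+p'=r+s+t$ for some step $t$, where $t=-s$ is allowed. Choose one minimizing $|p-q|+|p'-q'|$. If $t$ is not conformal to $q+q'-r-s$, then $-t$ is conformal to $q-p$ or to $q'-p'$. An exchange at $-t$ then gives a closer pair of the same kind. This proves the first claim.

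Let $F\in\pi(J)$, $H=\pi(q)$ with $q\in J$, and $a\in F+H$. Consider the points $r\in J$ with $\pi(r)=F+a+b$, where $b=a$ or $b\notin F+H$, and choose one closest to $q$. Since $\pi(r)_b\ne H_b$, some step in the block $b$ is conformal to $q-r$. An exchange at this step gives a closer point with image $F+a+b'$. By the choice of $r$, we have $b'\in F+H$ and $b'\ne a$.
\end{proof}

\section{Positive results}

\subsection{Two disjoint even delta-matroids.}

Let $D$ and $D'$ be even delta-matroids on the same ground set, with $D\cap D'=\varnothing$. A \emph{link} is a pair $(F,H)\in D\times D'$ such that $F+H$ has two elements. These elements are the \emph{ends} of the link.

\begin{lemma}[Orientation Lemma]\label{l.orient}
Suppose that any two distinct elements are the ends of some link. Then there is a vector $\varepsilon$ over $\FF_2$ such that $F_a=\varepsilon_a$ whenever $a$ is an end of a link $(F,H)$.
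\end{lemma}

\begin{proof}
A \emph{blossom} with support $U$ is a link $(F,H)$ such that $(F+U,H+U)$ is also a link and $U$ contains exactly one of the ends. Assume that the lemma fails.

\smallskip
\emph{Step 1. A blossom exists.}
Choose links $(F,H)$ and $(F',H')$ with a common end $a$ and $F_a\ne F'_a$, minimizing $|F+F'|+|H+H'|$. Let $b$ be the other end of $(F,H)$. Suppose that $b\in F+F'$, and let $d$ be the partner in an exchange from $F$ towards $F'$ at $b$. Then $d\ne a$, because $H\notin D$. So $(F+b+d,H)$ is a link with ends $a,d$, and it contradicts minimality.

Thus $b\notin F+F'$, and in the same way $b\notin H+H'$. Hence $(F',H')$ also has ends $a,b$, and $(F,H)$ is a blossom with support $F+F'$.

From now on, $U$ is the support of a blossom, chosen so that $r=|U|$ is as small as possible. The number $r$ is even and positive. The remaining steps are symmetric in $D$ and $D'$.

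\smallskip
\emph{Step 2. A cycle.}
Let $(F,H)$ be any blossom with support $U$, with ends $a_1\in U$ and $b\notin U$. Put $Z_0=F$ and $Z_1=H$. We construct sets $Z_j$ and elements $a_j\in U$ such that
$$
Z_{j-1}+Z_j=b+a_j,
$$
and such that both $Z_j$ and $Z_j+U$ lie in $D$ for even $j$ and in $D'$ for odd $j$. Given $Z_{j-1}$ and $Z_j$, apply Theorem~\ref{t.strong} to $Z_{j-1}$ and $Z_{j-1}+U$ at $a_j$. Call the partner $a_{j+1}$ and put $Z_{j+1}=Z_{j-1}+a_j+a_{j+1}$.

Let $j$ be the first index such that $a_j=a_i$ for some $i<j$, and put $Y=\{a_i,\dots,a_{j-1}\}$. Then $|Y|=j-i\geqslant2$. If $j-i$ is odd, then for $Y'=Y\setminus\{a_i\}$ we have
$$
Z_j=Z_{i-1}+Y',\qquad Z_{j-1}=Z_i+Y'.
$$
Adding $U$, we see that $Z_{i-1}$ and $Z_i$ form a blossom with support $U\setminus Y'$, which is too small. So $j-i$ is even, and
$$
Z_{j-1}=Z_{i-1}+Y,\qquad Z_j=Z_i+Y.
$$
Then $Y$ is the support of a blossom, whence $Y=U$ and $i=1$. Therefore $U=\{a_1,\dots,a_r\}$ and $Z_r=Z_0+U$. Keeping $Z_0,\dots,Z_r$, we redefine the sequences for all $j\in\ZZ$ by $Z_{j+r}=Z_j+U$ and $a_{j+r}=a_j$. The required properties are preserved.

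\smallskip
\emph{Step 3. If $j$ is even and $c\in U$, then $Z_j+b+c\notin D$.}
Suppose the contrary, and write $c=a_{j+l}$ with $1\leqslant l\leqslant r$. Reversing the cycle replaces $l$ by $r+1-l$, so we can make $l$ odd. Choose $j$, $c$ and the direction of the cycle so that $l$ is odd and minimal, and shift the indices so that $j=0$. Since $Z_0+b+a_1=Z_1\notin D$, we have $l\geqslant3$.

Apply Theorem~\ref{t.strong} to $Z_2=Z_0+a_1+a_2$ and $Z_0+b+c$ at $b$. The partner is not $a_2$, since $Z_2+b+a_2=Z_1$. It is not $c$, since $Z_2+b+c\in D$ would contradict the minimality of $l$. So the partner is $a_1$, and $W=Z_0+a_1+c$ lies in $D$. Now $(W,Z_1)$ is a link with ends $b,c$. For $Y=\{a_2,\dots,a_l\}$ we have
$$
W+Y=Z_{l-1}\in D,\qquad Z_1+Y=Z_l\in D'.
$$
This is a blossom with support of size $l-1<r$, a contradiction.

\smallskip
\emph{Step 4. Moving the outer end.}
By hypothesis there is a link $(F^*,H^*)$ with both ends in $U$. Choose a blossom $(F,H)$ with support $U$ minimizing
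$$
|(F+F^*)\setminus U|+|(H+H^*)\setminus U|,
$$
and let $b$ be its end outside $U$. Since $F_b\ne H_b$ and $F^*_b=H^*_b$, we may assume by symmetry that $b\in F+F^*$.

An exchange from $F$ towards $F^*$ at $b$ gives $F+b+d\in D$, and $d\notin U$ by Step~3. Now exchange from $F+U=Z_r$ towards $F+b+d$ at $b$. By Step~3 the partner is not in $U$, so it is $d$, and $F+U+b+d\in D$. Hence $(F+b+d,H)$ is a blossom with support $U$ for which the sum above is smaller. This contradiction proves the lemma.
\end{proof}

\subsection{Reduction to the even lattice.}

\begin{definition}
A \emph{cylinder} in $\RR^n$, $n\geqslant 2$, is the product of a polytope in $\RR^{n-1}$ and the line $\RR e_n$. An $n$-dimensional polytope or cylinder $\Delta\subset\RR^n$ is \emph{admissible} if each of its nonempty faces contains an even point, and $K_y(\Delta)\cap\EE$ is generated by short vectors for every $y\in\Delta$.
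\end{definition}

\begin{proposition}\label{p.main}
Let $A$ and $B$ be admissible and have the same normal fan. Put
$$
Q=A+B,\qquad S=(A\cap\EE)+(B\cap\EE).
$$
If $S$ contains all even points of the boundary $\partial Q$, then $S=Q\cap\EE$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{t.poly}]
We use induction on $\dim A$, the case of a point being trivial. Translate so that $0$ is a vertex of $A$ and of $B$, and replace $M$ by its intersection with their common linear span. Let $R$ be the set of short generators of the semigroups at all vertices. Then $M=\ZZ(R)$. Discard the coordinates which vanish on $M$.

Join $i$ and $j$ by an edge if some element of $R$ involves both coordinates. If this graph is disconnected, then $M$ splits as a direct sum. By Lemma~\ref{l.prod}, $A$ and $B$ are then products of proper faces, and we apply induction.

Suppose that the graph is connected. Changing the signs of coordinates along a spanning tree, we can assume that $M$ contains all $e_i-e_j$. As $M$ is generated by short vectors,
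$$
M=\Bigl\{v\in\ZZ^n \Bigm| \sum v_i\in d\,\ZZ\Bigr\},\qquad d\in\{0,1,2\}.
$$
If $d=0$, all edges are parallel to roots of $SL(n)$. For any two such polytopes with vertices in the root lattice, the required equality is known~\cite[Section~4]{Ho}.

In the other two cases, induction shows that the points of $M$ on the boundary of $A+B$ decompose. If $d=2$, then $M=\EE$ and Proposition~\ref{p.main} applies.

If $d=1$, consider the cylinders $A\times\RR$ and $B\times\RR$ in $\RR^{n+1}$. They are admissible. Indeed, a generator $\alpha$ lifts to the even short vector $(\alpha,1)$ if $|\alpha|=1$, and to $(\alpha,0)$ if $|\alpha|=2$. These lifts and $\pm2e_{n+1}$ generate the even points of the tangent cone. An even point $(x,k)$ is a sum of even points of the two cylinders if and only if $x\in(A\cap\ZZ^n)+(B\cap\ZZ^n)$. So Proposition~\ref{p.main} applies again.
\end{proof}

Subsections~\ref{s.adm}--\ref{s.end} contain the proof of Proposition~\ref{p.main}.

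\subsection{Integer points of an admissible polyhedron.}\label{s.adm}

Let $\Delta$ be admissible. The linear space parallel to any face is spanned by short vectors, so its orthogonal complement is given by equations $u_i=0$ and $u_i=\pm u_j$. Hence the outer facet normals can be taken in $\{0,\pm1\}^n$, and we always do so. For $y\in\Delta$ define the \emph{slack}
$$
g_y(u)=\max_{z\in\Delta}\,(u,z-y).
$$
For a cylinder we only consider $u$ with $u_n=0$. The slack is an integer when $y$ and $u$ are integer vectors. Consequently,
$$
y\in\Delta\cap\ZZ^n,\quad s\in K_y(\Delta)\text{ a step}\quad\Longrightarrow\quad y+s\in\Delta.\eqno(*)
$$

The function $g_y$ is subadditive. It is linear on each closed Weyl chamber of type $B$, because the walls of the normal fan are orthogonal to short vectors.

\begin{lemma}\label{l.adm}
Let $y$ be an integer point of $\Delta$, and put $K=K_y(\Delta)$.
\begin{enumerate}
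\item[(a)] If $s,t$ are steps and $s+t\in K$, then $y+s\in\Delta$ or $y+s+t\in\Delta$.
\item[(b)] If $y$ is odd, there is a step $t$ such that $y\pm t$ lie in the smallest face containing $y$.
\item[(c)] If $y$ is odd and $v\in K$ is odd, there is a step $s$ conformal to $v$ with $y+s\in\Delta$.
\item[(d)] The set $\Delta\cap\EE$ is a jump system.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that neither point lies in $\Delta$. Since $s+t\in K$, there are facet normals $u$ and $u'$ such that
$$
g_y(u)=1,\ \ (u,s)=(u,t)=1,\qquad g_y(u')=0,\ \ (u',s)=1,\ \ (u',t)=-1.
$$
Let $w$ be the vector of signs of the coordinates of $u+u'$, and put $w'=u+u'-w$. The integer vectors $w$ and $w'$ lie in a common closed Weyl chamber. Hence $g_y(w)+g_y(w')=g_y(u+u')\leqslant1$, and one of them has slack zero. But both take the value $1$ on $s+t\in K$, a contradiction.

(b) Let $W$ be the linear space parallel to this face. It contains an odd vector, since the face contains an even point. If $W$ contains no step, then a generic vector of $W^\perp$ has no zero coordinates. By the form of the equations of $W^\perp$, the vector of its signs also lies in $W^\perp$. Then all integer vectors of $W$ are even, a contradiction. So $W$ contains a step $t$, and $(*)$ applies.

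(c) With $t$ from (b), we have $v+t\in K\cap\EE$ and $-t\in K$. So $v$ is a sum of short vectors from $K$. Choose such a sum with the least total norm of the summands. There is no cancellation in it, because two summands having opposite signs in some coordinate could be replaced by their sum, which is short. Since $v$ is odd, one of the summands is a step. It is conformal to $v$, and $(*)$ applies.

(d) Let $p,q\in\Delta\cap\EE$, and let $s$ be conformal to $q-p$. As in (c), write $q-p$ as a sum of short vectors from $K_p(\Delta)$ without cancellation. One summand is $s$ or $s+t$, where $t$ is conformal to $q-p-s$. By $(*)$ and (a), either $p+s+t\in\Delta$ for such a step $t$, or $p+s\in\Delta$. In the second case apply (c) to the point $p+s$ and the vector $q-p-s$.
\end{proof}

\subsection{Critical holes.}

We keep the notation and the hypothesis of Proposition~\ref{p.main}. The polyhedron $Q$ is admissible, since it has the same tangent cones as $A$ and $B$ and its faces are sums of their faces. By Lemmas~\ref{l.oper} and~\ref{l.adm}(d), $S$ is a jump system. In the cylinder case, $S$ is invariant under translation by $\pm2e_n$.

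A \emph{hole} is an even point of $Q$ which is not in $S$. We assume that a hole exists and aim at a contradiction. Every hole $x$ is interior, so $x+s\in Q$ for all steps $s$. By Lemma~\ref{l.adm}(b), every integer point of $\partial Q$ is at distance at most $1$ from $S$.

\begin{definition}
A hole $x$ is \emph{critical} if for every step $s$ there is a step $t$ with $x+s+t\in S$.
\end{definition}

\begin{lemma}\label{l.ray}
Let $x$ be a hole at distance $2$ from $S$. Let $s$ be a step, different from $\pm e_n$ in the cylinder case. Then $x+s+t\in S$ for some step $t$. Moreover, a critical hole exists.
\end{lemma}

\begin{proof}
The last point of $x+\ZZ_+s$ in $Q$ lies on $\partial Q$. So $S$ contains a point $r=x+js+w$ with $j\geqslant0$ and $|w|\leqslant1$. Among the points $x+t+t'\in S$, where $t,t'$ are steps, choose one closest to $r$. If $t,t'\ne s$, then one of $-t,-t'$ is conformal to $js+w-t-t'$. An exchange at this step gives a closer point of the same form. So $t$ or $t'$ equals $s$.

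If $Q$ is a polytope, move from any hole to $\partial Q$ by steps $e_1$. The distance to $S$ starts at $2$ or more, changes by $1$ each time, and ends at $1$ or less. So we meet a hole at distance $2$, and it is critical.

If $Q$ is a cylinder, move from a hole to $\partial Q$ by adding $e_1+e_n$ repeatedly. We meet a hole $x$ with $x+e_1+e_n\in S$. Then also $x+e_1-e_n\in S$, so $x$ is critical.
\end{proof}

\begin{lemma}\label{l.parts}
For a critical hole $x$ there is a partition $\Pi(x)$ of $\{1,\dots,n\}$ into at least two blocks such that $x+s+t\in S$ if and only if the steps $s$ and $t$ lie in different blocks.
\end{lemma}

\begin{proof}
Call steps $s,t$ adjacent if $x+s+t\in S$. We claim that if $s,t$ are adjacent, then every step $s'$ is adjacent to one of them. Choose $t'$ adjacent to $s'$; we may assume that $t'\ne s,t$. Exchange from $x+s'+t'$ towards $x+s+t$ at $-t'$. The partner is $s$, $t$ or $-s'$, and the last case is excluded because $x\notin S$. This proves the claim.

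So non-adjacency is symmetric and transitive. Since $s$ and $-s$ are non-adjacent, it is an equivalence relation whose classes are closed under change of sign. There are at least two classes, because adjacent steps exist.
\end{proof}

\begin{lemma}\label{l.mod2}
If $x$ is a critical hole, then $S\cap(x+2\ZZ^n)=\varnothing$.
\end{lemma}

\begin{proof}
Otherwise choose $r$ in this intersection closest to $x$. Let $s=\pm e_i$ be conformal to $r-x$, and choose $q=x-s+t\in S$, where $t\ne\pm e_i$. Consider the points $y\in S$ which lie coordinatewise between $q$ and $r$, have $y_i=q_i$, and are such that $y-x$ has exactly one odd coordinate $j\ne i$. The point $q$ is one of them. Choose such a $y$ closest to $r$.

Exchange from $y$ towards $r$ at a step in the coordinate $j$. By the choice of $y$, the partner is $s$. We obtain a point $r'\in S\cap(x+2\ZZ^n)$ between $q$ and $r$, with $r'_i=x_i$. For every $k$ the number $r'_k-x_k$ is even and $|q_k-x_k|\leqslant1$, so $|r'_k-x_k|\leqslant|r_k-x_k|$. Thus $r'$ is closer to $x$ than $r$, a contradiction.
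\end{proof}

\begin{lemma}[Moving Lemma]\label{l.move}
Let $x$ be a critical hole and $c$ a block of $\Pi(x)$. If $s,s'$ are steps in $c$ and $x'=x+s+s'\in Q$, then $x'$ is a critical hole and $c$ is a block of $\Pi(x')$. In the cylinder case, $\{n\}$ is a block of $\Pi(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.parts}, $x'$ is a hole, and $x'-s'+t=x+s+t$ lies in $S$ exactly when $t$ is not in $c$. So $x'$ is at distance $2$ from $S$, and $c$ is a block of $\Pi(x')$ provided that $x'$ is critical.

By Lemma~\ref{l.ray}, it remains to check criticality for the steps $\pm e_n$ in the cylinder case. This is clear if $n\notin c$. It is also clear if $s'=\pm e_n$, since $S$ is invariant under $\pm2e_n$. Finally, suppose that $c$ contains $n$ and some $i\ne n$. The case $s'=e_n$ shows by induction that $x+j(e_i+e_n)$ is a critical hole with block $c$ for all $j\geqslant0$. This is impossible, as the $i$th coordinate is bounded on $Q$. So $n\in c$ implies $c=\{n\}$, and all cases are covered.
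\end{proof}

We call a block \emph{bounded} unless it is the block $\{n\}$ of a cylinder.

\subsection{A product of holes.}

A \emph{lock} of a critical hole $x$ is a facet normal $u$ of $Q$ with $g_x(u)=1$. The support of a lock lies in one block of $\Pi(x)$. Otherwise we could find steps $s,t$ in different blocks with $(u,s+t)=2$, although $x+s+t\in S\subseteq Q$. Let $\Lambda(x)$ be the finest partition of $\{1,\dots,n\}$ in which the support of every lock lies in one block. It refines $\Pi(x)$.

Since $x$ is interior, the normal $u$ of any facet through $x+s$ is a lock of $x$ with $(u,s)=1$.

\begin{lemma}[Locking Lemma]\label{l.lock}
Let $x$ be a critical hole, and let $s$ be a step in a bounded block $c$ of $\Pi(x)$. Let $x'$ be the last point of $x+2\ZZ_+s$ in $Q$. Then $x'$ is a critical hole, $x'+s\in\partial Q$, and $c$ is a block of both $\Pi(x')$ and $\Lambda(x')$.
\end{lemma}

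\begin{proof}
By the Moving Lemma, $x'$ is a critical hole and $c$ is a block of $\Pi(x')$. Since $x'+2s\notin Q$, we have $x'+s\in\partial Q$. The normals of the facets through $x'+s$ are locks of $x'$, and all their supports contain the coordinate of $s$. Suppose that some $i\in c$ lies in none of these supports. By $(*)$, the even point $x'+s+e_i$ lies on $\partial Q$, hence in $S$. This contradicts Lemma~\ref{l.parts}. So $c$ is a block of $\Lambda(x')$.
\end{proof}

Fix a critical hole $x_0$ for which $\Lambda(x_0)$ has the least possible number of blocks, and put $\Pi=\Lambda(x_0)$. Call a critical hole $x$ \emph{locked} if $\Lambda(x)=\Pi$.

Let $x$ be locked and let $c$ be a block of $\Pi(x)$. Apply the Moving Lemma inside $c$ any number of times. If $c$ is bounded, then apply the Locking Lemma inside $c$. Call the result $x'$. The points $x$ and $x'$ agree outside $c$, so they have the same locks supported outside $c$. Therefore $\Lambda(x')$ is obtained from $\Lambda(x)$ by merging all the blocks contained in $c$. By minimality, nothing is merged. We conclude that
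$$
\Pi(x)=\Pi\ \text{ and }\ x'\text{ is locked.}\eqno(**)
$$

Let $\pi$ be the parity map of $\Pi$, and put $\xi=\pi(x_0)$. For a point or a polyhedron in $\RR^n$, a subscript $c\in\Pi$ denotes the projection to $\RR^c$. Let $C_c$ be the set of integer points of $Q_c$ of parity $\xi_c$, and put $C=\prod_{c\in\Pi}C_c$.

\begin{lemma}\label{l.C}
Every point of $C$ is a hole. In particular, $\xi\notin\pi(S)$.
\end{lemma}

\begin{proof}
Let $x$ be a critical hole having $c\in\Pi$ as a block, with $x_c\in C_c$. Let $y\in C_c$, $y\ne x_c$, and take a step $s$ in $c$ conformal to $y-x_c$. The normals of all facets through $x+s$ are supported in $c$. Since $y\in Q_c$, the odd vector $y-x_c-s$, extended by zeros, lies in $K_{x+s}(Q)$. Lemma~\ref{l.adm}(c) gives a step $s'$ conformal to this vector with $x+s+s'\in Q$. Thus, by repeated use of the Moving Lemma, we can replace $x_c$ by $y$ and keep the other coordinates.

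Suppose that we started with a locked hole, and let $x'$ be the result. If $c$ is bounded, apply the Locking Lemma to $x'$ with two opposite steps in $c$. By $(**)$, $x'$ lies on a segment between two locked holes, which agree with $x'$ outside $c$ and are congruent to $x'$ modulo $2\ZZ^n$. If $c$ is not bounded, then $x'$ itself is locked.

Now take $z\in C$. Start with $x_0$ and treat the blocks one after another, with $y=z_c$, applying the construction to each locked hole obtained so far. This expresses $z$ as a convex combination of locked holes congruent to $z$ modulo $2\ZZ^n$. So $z$ is an even point of $Q$, and $z\notin S$ by Lemma~\ref{l.mod2}.

Finally, a point $r\in S$ with $\pi(r)=\xi$ would belong to $C$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{p.main}.}\label{s.end}

Put
$$
D=\pi(A\cap\EE),\qquad D'=\xi+\pi(B\cap\EE).
$$
These are even delta-matroids on the set $\Pi$, and they are disjoint by Lemma~\ref{l.C}. If $s,t$ are steps in distinct blocks $a,b$, then $x_0+s+t=p+q$ with $p\in A\cap\EE$ and $q\in B\cap\EE$. The pair $(\pi(p),\xi+\pi(q))$ is a link with ends $a,b$. So the Orientation Lemma gives a vector $\varepsilon\in\FF_2^\Pi$. Put $\eta_c=\varepsilon_c+\xi_c+1$.

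\smallskip
\emph{Step 1. For a bounded block $c$, all vertices of $B_c$ have parity $\eta_c$.}
Let $s$ be a step in $c$, and let $x$ be obtained from $x_0$ and $s$ by the Locking Lemma. Take a step $t$ outside $c$ and write $x+s+t=p+q$ as above. This gives a link with end $c$. So $p_c$ has parity $\varepsilon_c$, and $q_c$ has parity $\eta_c$. The normal $u$ of a facet through $x+s$ is supported in $c$ and satisfies $(u,s)=1$. Therefore $q_c$ maximizes $u$ on $B_c$. If $|c|=1$, the two choices of $s$ give the two vertices of $B_c$.

Let $|c|\geqslant2$. The points of $C_c$ are projections of holes, so they are interior in $Q_c=A_c+B_c$. Hence all integer points of $\partial Q_c$ have parity $\xi_c+1$. Every proper face of $B_c$ can be translated into $\partial Q_c$ by a vertex of $A_c$, so all integer points of this face have the same parity. This applies to every edge of $B_c$ and to the face on which $u$ is maximal. Since the graph of $B_c$ is connected, all its vertices have the parity of $q_c$.

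\smallskip
\emph{Step 2. Every $A_c$ contains integer points of both parities.}
Take $p\in A\cap\EE$. The cone $K_p(A)$ is $n$-dimensional, so its even short vectors generate the group $\EE$. As $c$ is not the only block, one of them has the form $s+t$ with $s$ in $c$ and $t$ outside $c$. By Lemma~\ref{l.adm}(a), both $p_c$ and $p_c+s$ lie in $A_c$.

\smallskip
\emph{Step 3. A point of $A$ with the opposite parities.}
For each $c$ choose an integer point $z_c\in A_c$ of parity $\varepsilon_c+1$, and put $z=(z_c)_{c\in\Pi}$. Let $v=(v_c)$, where $v_c$ is any vertex of $B_c$ if $c$ is bounded, and any integer of parity $\eta_c$ otherwise. By Step~1, the point $z_c+v_c\in Q_c$ has parity $\xi_c$. Hence $z+v\in C\subseteq Q$. The convex hull of all such $v$ is $\prod_c B_c\supseteq B$, so
$$
z+B\subseteq Q=A+B.
$$
Comparing support functions, we get $z\in A$.

\smallskip
\emph{Step 4. The contradiction.}
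By Lemma~\ref{l.adm}(b), $A$ contains an even point at distance at most $1$ from $z$. Its image $Z\in D$ satisfies $Z_c\ne\varepsilon_c$ for all blocks $c$ other than some block $b$. Choose $a\ne b$ and a link $(F,H)$ with ends $a,b$. Then $F_a=\varepsilon_a\ne Z_a$.

Let $d$ be the partner in an exchange from $F$ towards $Z$ at $a$. We have $d\ne b$, since $H\notin D$. So $(F+a+d,H)$ is a link with ends $d,b$. But $(F+a+d)_d=Z_d\ne\varepsilon_d$, which contradicts the choice of $\varepsilon$.

\smallskip
Thus there are no holes. This proves Proposition~\ref{p.main}, Theorem~\ref{t.poly} and the Main Theorem.\qed

\subsection{Even delta-matroids without the excluded minor.}\label{s.dm}

Let $D\subseteq\{0,1\}^n$ be a connected even delta-matroid. From now on, sums and differences are taken in $\ZZ^n$, and $\triangle$ denotes the symmetric difference. For $F\in D$, let $\Gamma_F$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs $\{i,j\}$ with $F\triangle\{i,j\}\in D$. We need two standard consequences of Theorem~\ref{t.strong}.

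(i) If $F\triangle Y\in D$, then the subgraph of $\Gamma_F$ induced on $Y$ has a perfect matching. This follows by induction on $|Y|$.

(ii) If $|Y|=4$ and this subgraph has exactly one perfect matching $\{i,j\}$, $\{k,l\}$, then $F\triangle Y\in D$. Indeed, apply strong exchange to $F\triangle\{i,j\}$ and $F\triangle\{k,l\}$ at $i$. A partner other than $j$ would give a second perfect matching.

By (i), the semigroup $\ZZ_+(D-F)$ is generated by short vectors. After a change of signs of the coordinates in $F$, they become the vectors $e_i+e_j$ for the edges of $\Gamma_F$. The lattice $M=\ZZ(D-F)$ does not depend on $F$.

All graphs $\Gamma_F$ are connected. For suppose that no edge of some $\Gamma_F$ leaves a nonempty proper subset $I$ of the vertices. Then all vectors of $M$ have an even sum over $I$, so no edge of any $\Gamma_{F'}$ leaves $I$. By Lemma~\ref{l.prod}, $D$ would be a product.

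By~\cite{OH,SVV}, the vectors $e_i+e_j$ given by the edges of a connected graph form a saturated set if and only if any two vertex-disjoint odd cycles are joined by an edge. Thus condition (b) of the Excluded Minor Theorem says that all graphs $\Gamma_F$ have this property.

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
Fix $F\in D$. By (b), the polytope $A=\conv(D)-F$ is root-generated with respect to $M$. Also $A\cap M=D-F$, because $D$ consists of vertices of the unit cube. Apply Theorem~\ref{t.poly} to $A$ and $(k-1)A$. By induction on $k$, every point of $kA\cap M$ is a sum of $k$ points of $D-F$, which is (a).
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}]
Suppose that (b) fails. Choose $F$ and two disjoint odd cycles of $\Gamma_F$, not joined by an edge, with the least total length. These cycles have no chords. So any four of their vertices induce a subgraph with at most one perfect matching.

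Suppose that one of the cycles is $v_1v_2\dots v_l$ with $l\geqslant5$, and put $F'=F\triangle\{v_2,v_3\}$. Consider the vertices of the two cycles other than $v_2$ and $v_3$. By (i) and (ii), the graph induced on them by $\Gamma_{F'}$ is the graph induced by $\Gamma_F$ with the edge $v_1v_4$ added. This contradicts minimality.

So both cycles are triangles. By (i) and (ii), a subset $Y$ of their six vertices satisfies $F\triangle Y\in D$ exactly when it meets each triangle in an even number of vertices. Thus $\Theta\times\Theta$ is a minor of $D$.
\end{proof}

\section{Negative results}

\subsection{The excluded minor.}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
Suppose that fixing the coordinates $7,\dots,n$ gives the minor $\Theta\times\Theta$, with factors on the coordinates $1,2,3$ and $4,5,6$. Let $F$ be one of the corresponding sixteen points of $D$. The graph $\Gamma_F$ is connected and contains a triangle, so $M=\EE$. Put
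$$
x=(1,1,1,1,1,1,2F_7,\dots,2F_n).
$$
The point $x/2$ is the barycentre of the sixteen points, and $x-2F\in M$. So $(2,x)$ lies in both the cone and the lattice generated by $\{(1,H)\mid H\in D\}$.

If $x=H+H'$ with $H,H'\in D$, then both summands are among the sixteen points. The sums of their first three coordinates have the same parity, whereas $x_1+x_2+x_3=3$. So (a) fails. This completes the proof of the Excluded Minor Theorem.
\end{proof}

\begin{proof}[Proof of the Corollary]
The weights of a pure spinor are the vectors $F-(\frac12,\dots,\frac12)$, where $F$ runs over an even delta-matroid $D$, see~\cite{BGW}. The orbit closure is projectively normal exactly when $D$ satisfies (a), and normal exactly when $D$ satisfies (b). Each of these conditions holds for a product if and only if it holds for all factors. So they are equivalent for every $D$.

A connected even delta-matroid on at most six elements satisfies (c), because $\Theta\times\Theta$ is not connected. This settles the case $n\leqslant6$.

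For $n\geqslant7$, take a connected graph on $n$ vertices containing two disjoint triangles which are not joined by an edge. Choose a skew-symmetric matrix whose nonzero entries correspond to its edges. The principal Pfaffians of this matrix are the coordinates of a pure spinor, and our graph is $\Gamma_\varnothing$ for its delta-matroid. Hence (b) fails.
\end{proof}

\subsection{A normal orbit closure which is not linearly normal.}

Let $G=Sp(6)$, and let $v_{\pm1},v_{\pm2},v_{\pm3}$ be a symplectic basis of $\kk^6$ with weights $\pm e_i$. The vectors $l_i=v_i+v_{-i}$ span a Lagrangian subspace. Hence
$$
l_1\wedge l_2+l_1\wedge l_3+l_2\wedge l_3
$$
is the Pl\"ucker vector of an isotropic plane. Its weights are the twelve vectors $\pm e_i\pm e_j$, $i<j$, which are the vertices of a cuboctahedron.

The semigroup at the vertex $e_1+e_2$ is generated by $-e_1\pm e_3$ and $-e_2\pm e_3$. It defines the normal hypersurface $xy=zw$. By symmetry, the orbit closure $X$ is normal, and its character lattice is $\EE$. The origin is an even point of the cuboctahedron, but it is not one of the weights. So $X$ is not linearly normal in the Pl\"ucker embedding. Thus the condition in part~(2) of the Main Theorem is needed, although by part~(1) the complete linear system embeds $X$ as a projectively normal variety.

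\end{document}
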